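# Recentered empirical Bayes confidence intervals that dominate the standard interval

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Morris, 1983, *JASA*, required an empirical Bayes confidence interval for a normal mean to have coverage probability at least $1-\alpha$ for every value of the hyperparameters. For the intervals known to be shorter than the standard interval for all data, this requirement has been supported only by numerical work or asymptotic expansions. We give an explicit interval that provably has both properties in finite samples. It applies to the Fay–Herriot model with $m$ means, $r$ covariates and arbitrary unequal sampling variances. At the 95% level it needs only $m-r\ge 7$. Under the usual design conditions, its scaled expected squared length exceeds that of the Bayes interval by $O(1/m)$ for each positive prior variance. We also settle the existence question at every level: for a mean with leverage less than 1, an equivariant interval with both properties exists if and only if $m-r\ge3$. Finally, we give an explicit interval that dominates the standard $t$ interval when the sampling variances contain an unknown factor $\sigma^2$.

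## 1. Introduction

Suppose that, independently for $j=1,\dots,m$,
$$
y_j\mid\theta_j\sim N(\theta_j,\sigma^2D_j),\qquad \theta_j\sim N(x_j^\top\beta,\sigma^2A).
$$
The $D_j>0$ are known, as is the matrix $X$ with rows $x_j^\top$, which has rank $r\ge0$. The hyperparameters $\beta\in\mathbb R^r$ and $A\ge0$ are unknown. This is the model of Fay and Herriot (1979). We seek an interval for one of the means, say $\theta_1$. Following Morris (1983a), coverage probability refers to the joint distribution of $y$ and $\theta$.

We say that an interval *dominates* the standard $1-\alpha$ interval, centered on $y_1$, if

- (a) its coverage probability is at least $1-\alpha$ for all values of the unknown parameters, and
- (b) it is strictly shorter than the standard interval for all data.

**Suppose that $\sigma^2$ is known.** Morris (1983b) conjectured, with some evidence, that a particular empirical Bayes interval satisfies (a). For equal variances, He (1992) proved that recentering the standard interval, without shortening it, can raise its coverage probability. He also proposed an interval that satisfies (b), but supported (a) only numerically; see Casella and Hwang (2012, Section 5.1).

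Datta, Ghosh, Smith and Lahiri (2002) and Chatterjee, Lahiri and Li (2008) reduced the coverage error to $O(m^{-3/2})$ for fixed $A>0$. The work closest to ours is that of Yoshimori and Lahiri (2014), whose interval has this coverage error and also satisfies (b). Their expansion gives no guarantee for a given $m$, and it is not uniform near $A=0$, where there is most to gain. The guarantees of Armstrong, Kolesár and Plagborg-Møller (2022) and Xie (2026), who allow nonnormal priors, are also asymptotic.

Finite-sample coverage has been obtained by Qiu, Zhang and Liu (2018), Yu and Hoff (2018), Burris and Hoff (2020) and Nguyen and Gupta (2023). As far as we know, however, no interval has been proved to satisfy both (a) and (b) when $A$ is unknown, even for equal variances and no covariates.

Our approach comes from the work of Abeysekera and Kabaila (2017) on confidence spheres for a fixed mean vector. They let the center and radius be functions of a scalar statistic, constrain both the coverage probability and the largest radius, and assess the result by its scaled expected size. A polar decomposition makes the coverage probability tractable, and they verify the coverage constraint numerically.

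We impose the same two constraints on an interval for $\theta_1$. The new step is that, after the polar decomposition, the coverage constraint follows from a pointwise differential inequality, which we can solve explicitly. This gives the interval of Section 2. In Section 3 we find exactly how many means are needed for domination to be possible.

**Suppose instead that $\sigma^2$ is unknown**, and that an independent estimator of it is available, as in the one-way random effects model. In Section 4 we show that the same inequality yields an interval that dominates the standard $t$ interval. The theorems are stated formally and proved in Appendices A and B.

## 2. Results for $\sigma^2$ known. Comparison of the new interval with the standard interval and the interval of Yoshimori and Lahiri (2014)

Take $\sigma^2=1$. The standard interval is $I=[y_1\pm z\sqrt{D_1}]$, where $\Phi(z)=1-\alpha/2$. Let $D=\operatorname{diag}(D_1,\dots,D_m)$ and $D_*=\max_jD_j$, and let $e_1$ be the first coordinate vector. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the columns of $X$. We assume throughout that the leverage $h=1-\Pi_{11}$ is less than 1. Define
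$$
R=(\Pi y)_1,\qquad \bar D=\frac{\sum_j\Pi_{1j}^2D_j}{1-h},\qquad C=(1-h)D_1 .
$$
Thus $R$ is the least squares residual of $y_1$. Also $\bar D$ is a weighted average of the $D_j$ in which $D_1$ has weight $1-h$, so that $0<C\le\bar D$.

Let $\mathcal L$ be the orthogonal complement of the span of $e_1$, $D\Pi e_1$ and the columns of $X$, and let $\nu=\dim\mathcal L$. Then $\nu\ge m-r-2$, and $\nu=m-r-1$ if the $D_j$ are equal or $r=0$. Choose an orthonormal basis $l_1,\dots,l_\nu$ of $\mathcal L$ with $l_i^\top Dl_j=0$ for $i\ne j$. Put
$$
d_j=l_j^\top Dl_j,\qquad W_j=l_j^\top y,\qquad Q(t)=\sum_{j=1}^{\nu}\frac{W_j^2}{t+d_j}.
$$
In practice, $Q(t)$ is the residual sum of squares from regressing $y$ on $X$, $e_1$ and $D\Pi e_1$ with weights $1/(t+D_j)$.

Define
$$
\lambda(\zeta)=\max\Big\{4,\ \frac{\zeta+5}{2},\ \zeta-1\Big\},\qquad \lambda=\lambda(z^2),\qquad \Lambda(t)=\lambda\Big(1+\frac{D_*}{t}\Big).
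$$
For $1-\alpha=0.90$, $0.95$ and $0.99$, the values of $\lambda$ are $4$, $4.42$ and $5.82$. Suppose that $\nu>\lambda$. The function $Q+\Lambda$ decreases from $\infty$ to $\lambda$ on $(0,\infty)$, so there is a unique $\hat A>0$ with
$$
Q(\hat A)+\Lambda(\hat A)=\nu. \tag{1}
$$
The new interval is
$$
J=\left[\,y_1-\frac{D_1R}{\hat A+\bar D}\ \pm\ z\sqrt{D_1}\,\Big(1-\frac{C}{\hat A+\bar D}\Big)^{1/2}\right]. \tag{2}
$$
It is plainly shorter than $I$ for all data. **By Theorem 1, its coverage probability exceeds $1-\alpha$ for every $\beta$ and every $A\ge0$.** Apart from $h<1$ and $\nu>\lambda$, there is no condition on $X$ or $D$. At the 95% level, $m-r\ge7$ suffices.

The saving in length is close to that of the Bayes interval. Define the scaled length $\ell=(\text{length of }J)/(\text{length of }I)$, and let $\omega=D_*/\min_jD_j$. The Bayes interval, which uses the true $\beta$ and $A$, has squared scaled length $A/(A+D_1)$. By Theorem 2,
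$$
E(\ell^2)\le\frac{A}{A+D_1}+\frac{D_1}{A+D_1}\left\{\omega h+\frac{M}{\sqrt\nu+\nu A/(A+D_*)}\right\}, \tag{3}
$$
where $M$ depends only on $\alpha$ and $\omega$. Suppose that $r$ is fixed, $h=O(1/m)$ and the $D_j$ are bounded away from $0$ and $\infty$. Then the excess is $O(1/m)$ for each $A>0$. When $A=0$, so that the regression holds exactly, $E(\ell)=O(m^{-1/4})$.

Now consider the case $r=0$ with all $D_j=D_1$. Put $T=\sum_{j\ge2}y_j^2/(\nu D_1)$. Then $J=[(1-\hat B)y_1\pm z\{D_1(1-\hat B)\}^{1/2}]$, where $\hat B$ is the smaller root of
$$
(1-B)(1-TB)=\lambda/\nu .
$$
For large $T$ the shrinkage has James–Stein form, as Abeysekera and Kabaila also found it useful to require. Table 1 gives some values of $\ell$.

| $\nu$ | $T=1$ | $T=2$ | $T=5$ |
|---|---|---|---|
| 10 | 0.815 | 0.885 | 0.948 |
| 25 | 0.648 | 0.799 | 0.918 |
| 50 | 0.545 | 0.759 | 0.906 |
| 100 | 0.459 | 0.735 | 0.901 |
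| $\infty$ | 0 | 0.707 | 0.894 |

Table 1: Scaled length of $J$ for $1-\alpha=0.95$, equal variances and $r=0$.

In this case, the adjusted likelihood equation of Yoshimori and Lahiri (2014, Theorem 2) is
$$
\frac{\sum_{j\ge1}y_j^2}{t+D_1}+4+\frac{1+z^2}{2}\,\frac{D_1}{t}=m .
$$
At the 95% level, (1) omits $y_1$ and replaces the constants $4$ and $2.42$ by $4.42$. This modest change turns an asymptotic approximation into an inequality that holds for all $A\ge0$ and all $m\ge6$.

*Remark 2.1:* Without the term $\Lambda$, (1) is a moment equation of the type used by Fay and Herriot (1979) and Paule and Mandel (1982). Estimating the hyperparameters without the group of interest is a device used by Yu and Hoff (2018). Removing the further direction $D\Pi e_1$ makes $\hat A$ independent of $R$ for every $A$.

*Remark 2.2:* The same construction handles a linear combination $c^\top\theta$ and any known positive definite sampling covariance matrix $D$, provided that $c^\top D\Pi c\neq0$. Replace $y_1$ and $D_1$ by $c^\top y$ and $c^\top Dc$, and put
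$$
R=\frac{(c^\top D\Pi c)\,c^\top\Pi y}{(c^\top Dc)(c^\top\Pi c)},\qquad \bar D=\frac{c^\top\Pi D\Pi c}{c^\top\Pi c},\qquad C=\frac{(c^\top D\Pi c)^2}{(c^\top Dc)(c^\top\Pi c)} .
$$
Take $\mathcal L$ orthogonal to $c$, $Dc$, $D\Pi c$ and the columns of $X$, and let $D_*$ be the largest eigenvalue of $D$. Then $C\le\bar D$ by the Cauchy–Schwarz inequality, and (6) below and the independence of $W$ still hold. The proofs of Theorems 1 and 4 therefore apply unchanged.

## 3. Results for $\sigma^2$ known. The number of means needed for domination

The condition $\nu>\lambda$ excludes a few small values of $m-r$. Call an interval *equivariant* if replacing $y$ by $y+X\beta_0$ shifts it by $x_1^\top\beta_0$, for every $\beta_0$. The interval $J$ is equivariant, and every interval is equivariant when $r=0$.

**Theorem 3 shows that, for every $\alpha$, $X$ and $D$, an equivariant interval dominating $I$ exists if and only if $m-r\ge3$.** When $m-r\ge3$, one such interval is
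$$
\left[\,y_1-\frac{\varepsilon D_1R}{a+\|\Pi y\|^2}\ \pm\ z\sqrt{D_1}\,\Big(1-\frac{\varepsilon C}{10\,(a+\|\Pi y\|^2)}\Big)\right], \tag{4}
$$
with $a$ sufficiently large and then $\varepsilon>0$ sufficiently small. Centers of this form go back to Brown (1966) and Joshi (1967). The proof of impossibility for $m-r\le2$ adapts the method of Blyth (1951) to mixtures over $A$. The interval (4) serves only to settle existence, and we do not give numerical values for $a$ and $\varepsilon$.

## 4. Results for $\sigma^2$ unknown. Comparison of the new interval with the standard $t$ interval

Let $S^2$ be independent of $(y,\theta)$, with $kS^2/\sigma^2\sim\chi^2_k$. The standard interval is $\tilde I=[y_1\pm\tilde z\,S\sqrt{D_1}]$, where $\tilde z$ is the $1-\alpha/2$ quantile of the $t_k$ distribution. Put
$$
\tilde\lambda=\lambda\Big(\tilde z^2\,\frac{\nu+k+1}{k}\Big),\qquad \tilde\Lambda(t)=\tilde\lambda\Big(1+\frac{D_*}{t}\Big),
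$$
and suppose that $\nu>\tilde\lambda$. Let $\tilde A>0$ solve
$$
\frac{Q(t)}{kS^2}=\frac{\nu-\tilde\Lambda(t)}{k-1+\tilde\Lambda(t)}. \tag{5}
$$
The left side decreases to 0 and the right side increases from $-1$ to a positive limit, so there is exactly one solution. Define $\tilde J$ by (2), with $\tilde A$ in place of $\hat A$ and $\tilde zS$ in place of $z$.

This interval is shorter than $\tilde I$ whenever $S>0$. **By Theorem 4, its coverage probability exceeds $1-\alpha$ for every $\beta$, $A$ and $\sigma^2$.** For example, a one-way layout with an unknown common mean and eight groups of five observations has $\nu=6$ and $k=32$. At the 95% level $\tilde\lambda=5.03$, so the theorem applies.

## 5. Conclusion

An empirical Bayes interval can be shorter than the standard interval for all data and still meet Morris's coverage requirement in finite samples. The intervals $J$ and $\tilde J$ achieve this by solving one monotone equation. For $\sigma^2$ known, the exact condition for domination by an equivariant interval is $m-r\ge3$.

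These results rely on normality of the $\theta_j$, and they concern a mean chosen before the data are seen. They do not establish the coverage of the particular intervals of Morris or He. We have also not found the exact existence threshold for $\sigma^2$ unknown.

## Appendix A: Results for $\sigma^2$ known

We keep $\sigma$ general in the first two parts, since they are used again in Appendix B.

### Reduction of the coverage probability

The variables $y_1-\theta_1$, $R$ and $W=(W_1,\dots,W_\nu)$ are jointly normal with mean zero. The $W_j$ are independent, with variances $\sigma^2(A+d_j)$, and $0<d_j\le D_*$. For $l\in\mathcal L$ we have $\Pi l=l$, so that
$$
\operatorname{cov}(l^\top y,\,y_1-\theta_1)=\sigma^2D_1\,l^\top e_1=0,\qquad
\operatorname{cov}(l^\top y,R)=\sigma^2(A\,l^\top e_1+l^\top D\Pi e_1)=0 .
$$
Hence $W$ is independent of $(y_1-\theta_1,R)$.

For $t>0$, write $u=t+\bar D$ and $v=u-C$, so that $t\le v<u$. Since $\operatorname{cov}(y_1-\theta_1,R)=\sigma^2C$ and $\operatorname{var}(R)=\sigma^2(1-h)(A+\bar D)$,
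$$
\operatorname{var}\Big(y_1-\theta_1-\frac{D_1R}{u}\Big)=\sigma^2D_1\Big(1-\frac Cu\Big)\rho(t),\qquad \rho(t)=1+\frac{C(A-t)}{uv}. \tag{6}
$$
Because $A\ge0$ and $t\le v$, we have $\rho\ge v/u>0$.

Next, put $U_j=W_j/\{(A+d_j)Q(A)\}^{1/2}$. The vector $U$ is uniform on the unit sphere and independent of $Q(A)/\sigma^2\sim\chi^2_\nu$. Define
$$
\mu(t)=\sum_jU_j^2\,\frac{A+d_j}{t+d_j},\qquad \tau(t)=\sum_j\frac{U_j^2}{t+d_j}.
$$
Then $Q(t)=Q(A)\mu(t)$, and
$$
\mu(t)-1=(A-t)\tau(t),\qquad -\frac{\mu'}{\mu}\ge\frac1{t+D_*},\qquad -\frac{\tau'}{\tau}\ge\frac1{t+D_*}. \tag{7}
$$

### The differential inequality

**Lemma 1.** *Let $p_0$ be a positive smooth function on $(0,\infty)$ with $0\le-p_0'/p_0\le\zeta/2$. Put*
$$
K(w)=w^{-3/2}p_0(1/w),\qquad G(x)=\int_0^1K(1-s+sx)\,ds,\qquad b=\tfrac12\lambda(\zeta)-1 .
$$
*Then $-1\le xG'(x)/G(x)\le b$ for $x>0$, and $2(x-1)G'(x)/G(x)\le b-1$ for $x\ge1$.*

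*Proof.* Note that $b=\max\{1,(\zeta+1)/4,(\zeta-3)/2\}$ and $K'(w)/K(w)\le(\zeta/w-3)/(2w)$.

Suppose that $x\ge1$, and let $w=1-s+sx$. Then $w\ge1$, $sx\le w$ and $s(x-1)=w-1$. Therefore
$$
sx\frac{K'(w)}{K(w)}\le\frac{(\zeta-3)_+}{2}\le b,\qquad
2s(x-1)\frac{K'(w)}{K(w)}\le\Big(1-\frac1w\Big)\frac{\zeta-3}{w}\le\frac{(\zeta-3)_+}{4}\le b-1 .
$$
Multiplying by $K(w)$ and integrating over $s$ gives both upper bounds for $x\ge1$.

Now let $p(\xi)=\xi^{-1/2}p_0(\xi)$, a decreasing function, and let $\xi_s=1-s+s/x$. Substituting $\xi=1/w$ in $(x-1)G(x)=\int_1^xK(w)\,dw$ gives $xG(x)=\int_0^1p(\xi_s)\,ds$. Hence
$$
1+\frac{xG'(x)}{G(x)}=\frac{\int_0^1(s/x)\{-p'(\xi_s)\}\,ds}{\int_0^1p(\xi_s)\,ds}\ \ge0,
$$
which is the lower bound.

Finally, suppose that $x<1$, so that $\xi_s\ge1$, and write $s/x=(\xi_s-1)+s$. Integration by parts gives
$$
\int_0^1(\xi_s-1)\{-p'(\xi_s)\}\,ds=\int_0^1p(\xi_s)\,ds-p(1/x).
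$$
Since $-p'/p\le(1+\zeta)/2$ on $[1,\infty)$ and $p(\xi_s)$ decreases in $s$,
$$
\int_0^1s\{-p'(\xi_s)\}\,ds\le\frac{1+\zeta}{2}\int_0^1s\,p(\xi_s)\,ds\le\frac{1+\zeta}{4}\int_0^1p(\xi_s)\,ds .
$$
Thus $xG'/G\le(1+\zeta)/4\le b$. ∎

**Lemma 2.** *Fix $A$ and $U$, and let $G$ be as in Lemma 1. Let $\kappa$ be smooth on $[t_*,\infty)$, where $t_*>0$, with $\kappa(t_*)=0$ and $\kappa'>0$. For $q>0$, let $t=t(q)$ solve $q\mu(t)=\kappa(t)$, and put*
$$
P(q)=\frac{C\,G(\rho(t))}{uv\,q\,\tau(t)} .
$$
*Then $t(q)$ is increasing,*
$$
(\rho-1)G(\rho)=\{\kappa(t)-q\}P(q),\qquad\text{and}\qquad -\frac{qP'(q)}{P(q)}<\frac{\lambda(\zeta)}2\Big(1+\frac{D_*}{t}\Big). \tag{8}
$$

*Proof.* By (7), $\kappa(t)-q=q(A-t)\tau(t)$. Together with (6), this gives the identity in (8). Differentiating $\log q=\log\kappa(t)-\log\mu(t)$ and using (7) gives
$$
0<q\,t'(q)<t+D_* . \tag{9}
$$
Also,
$$
-\frac{qP'}{P}=1+q\,t'(q)\left\{-\rho'\,\frac{G'(\rho)}{G(\rho)}+\frac1u+\frac1v+\frac{\tau'}{\tau}\right\}. \tag{10}
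$$
Put $\Delta=1/v-1/u=C/(uv)$. Then $-\rho'=\rho\Delta+2(\rho-1)/u$. We claim that
$$
-\rho'\,G'(\rho)/G(\rho)\le b\Delta+(b-1)/u .
$$
If $G'(\rho)\ge0$, this follows from the upper bounds in Lemma 1; when $\rho<1$, the term containing $\rho-1$ is nonpositive. Suppose that $G'(\rho)<0$. Since $\rho\ge v/u$, we have $(\rho-1)/u\ge-\rho\Delta$, and so $-\rho'\ge-\rho\Delta$. The lower bound in Lemma 1 then gives $-\rho'G'/G\le\Delta\le b\Delta$. This proves the claim.

By the claim and (7), the expression in braces in (10) is at most
$$
\frac{b+1}{v}-\frac1{t+D_*}\le\frac{\lambda(\zeta)}{2t}-\frac1{t+D_*}.
$$
The right side is positive, so (9) and (10) give the inequality in (8). ∎

### The coverage probability of $J$

For the rest of this appendix, $\sigma^2=1$.

**Theorem 1.** *Suppose that $\nu>\lambda$. Then $\Pr(\theta_1\in J)>1-\alpha$ for all $\beta$ and all $A\ge0$.*

*Proof.* The estimator $\hat A$ is a function of $W$. By (6), $\Pr(\theta_1\notin J\mid W)=F(\rho(\hat A))$, where $F(x)=2\Phi(-z/\sqrt x)$. We have $F(1)=\alpha$ and $F'(w)=w^{-3/2}p_0(1/w)$, where $p_0(\xi)=z(2\pi)^{-1/2}e^{-z^2\xi/2}$. Thus Lemma 1 applies with $\zeta=z^2$, and
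$$
F(\rho)-\alpha=(\rho-1)G(\rho).
$$

Condition on $U$, and put $q=Q(A)$ and $\kappa=\nu-\Lambda$. Then (1) says that $\hat A=t(q)$, with $t_*=\lambda D_*/(\nu-\lambda)$. Let $f_\nu$ be the $\chi^2_\nu$ density. By Lemma 2,
$$
\frac{d}{dq}\{2qf_\nu P\}=f_\nu\{(\nu-q)P+2qP'\}>f_\nu\{\nu-\Lambda(t)-q\}P=f_\nu\{F(\rho)-\alpha\}.
$$
The first equality is the differential form of the chi-squared identity of Efron and Morris (1976).

The function $G$ is bounded because $F'$ is bounded, and $1/(uv\tau)\le(t+D_*)/t^2$ is bounded for $t\ge t_*$. So $qP$ is bounded. Since $\nu>2$, it follows that $qf_\nu P\to0$ as $q\to0$ and as $q\to\infty$. Integrating over $q$ gives $\Pr(\theta_1\notin J\mid U)<\alpha$. ∎

### The scaled expected squared length of $J$

**Theorem 2.** *Suppose that $\nu>\lambda$. Then (3) holds for all $A\ge0$, with $M$ depending only on $\alpha$ and $\omega$.*

*Proof.* Put $B_0=D_1/(A+D_1)$, $B=C/(A+\bar D)$ and $Y=(\hat A-A)/(\hat A+\bar D)$. Then $\ell^2=1-B+BY$. Write $\bar D=C+hD'$, where $\min_jD_j\le D'\le D_*$. Then
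$$
0\le B_0-B=B_0h\,\frac{A+D'}{A+\bar D}\le\omega hB_0 .
$$
With $s=A/(A+D_*)$, it therefore suffices to show that $E(Y)\le M\min\{\nu^{-1/2},(\nu s)^{-1}\}$. Here and below the value of $M$ may change.

Let $q=Q(A)$, $\hat\Lambda=\Lambda(\hat A)$ and
$$
H(t)=q\sum_jU_j^2\,\frac{t+\bar D}{t+d_j}\ \ge\frac q\omega .
$$
By (1),
$$
YH(\hat A)=Q(A)-Q(\hat A)=q-\nu+\hat\Lambda. \tag{11}
$$
Since $\nu\ge5$, we have $E(q^{-2})\le M/\nu^2$ and
$$
E\{(q-\nu)^2/q^2\}=\frac{2\nu+8}{(\nu-2)(\nu-4)}\le\frac M\nu .
$$

If $Y>0$, then $\hat\Lambda\le\lambda\omega/Y$, so (11) gives $Y\le\omega|q-\nu|/q+\lambda\omega^2/(qY)$. Hence $Y\le\omega|q-\nu|/q+\omega(\lambda/q)^{1/2}$, and $E(Y)\le M\nu^{-1/2}$.

It remains to consider $s\ge\nu^{-1/2}$. Direct subtraction gives
$$
H(A)-H(\hat A)=(\hat A-A)\,q\sum_j\frac{U_j^2(\bar D-d_j)}{(A+d_j)(\hat A+d_j)},
$$
so that $|H(A)-H(\hat A)|\le\omega|Y|H(\hat A)$. Combining this with (11),
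$$
Y\le\frac{q-\nu}{H(A)}+\frac{\omega\hat\Lambda}{q}+\frac{\omega^3(q-\nu+\hat\Lambda)^2}{q^2}. \tag{12}
$$
The first term has negative expectation, because $H(A)/q$ is independent of $q$ and $E(1-\nu/q)<0$. We show that
$$
|q-\nu+\hat\Lambda|\le|q-\nu|+\frac\lambda s,\qquad \hat\Lambda\le\frac\lambda s+\frac{(q-\nu)^2}{4sq}. \tag{13}
$$

If $\hat A\ge A$, then $\hat\Lambda\le\Lambda(A)=\lambda/s$, and (13) follows. If $\hat A<A$, then (11) gives
$$
\nu-q-\hat\Lambda=(A-\hat A)\,q\,\tau(\hat A)\ge sq(1-\hat A/A)>0 .
$$
This implies the first inequality in (13). Since $\hat\Lambda\hat A/A\le\lambda/s$, it also gives $\hat\Lambda\le\lambda/s+\hat\Lambda(\nu-q-\hat\Lambda)/(sq)$, which implies the second.

Taking expectations in (12) and using $\nu s\ge1$, we obtain $E(Y)\le M/(\nu s)$. ∎

### The existence of a dominating interval

**Theorem 3.** *Let $0<\alpha<1$ and $n=m-r$.*

1. *If $n\ge3$, there are $a>0$ and $\varepsilon>0$ such that the interval (4) has coverage probability greater than $1-\alpha$ for all $\beta$ and all $A\ge0$.*
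2. *If $n\le2$, an equivariant interval that is never longer than $I$, and has coverage probability at least $1-\alpha$ for all $A$, has the same endpoints as $I$ for almost all $y$.*

*Proof.* Let the columns of the $m\times n$ matrix $\Gamma$ be an orthonormal basis of the range of $\Pi$. Put $w=\Gamma^\top y$, $g=\sqrt{D_1}\,\Gamma^\top e_1$ and $Z=(y_1-\theta_1)/\sqrt{D_1}$. Then $\|g\|^2=C$, $g^\top w=\sqrt{D_1}R$ and
$$
w=w_0+Zg,\qquad w_0=\sqrt A\,\xi+V .
$$
Here $\xi\sim N(0,I_n)$, $Z$ and $V$ are independent, and the normal distribution of $V$ does not depend on $A$. Positive constants $M$ and $c_0$ below do not depend on $A$ or $\varepsilon$.

*Part 1.* Put $f(w)=1/(a+\|w\|^2)$ and $\psi_\pm(w)=(g^\top w\mp zC/10)f(w)$. The interval (4) covers $\theta_1$ if and only if
$$
Z-\varepsilon\psi_+(w_0+Zg)\le z\qquad\text{and}\qquad Z-\varepsilon\psi_-(w_0+Zg)\ge-z .
$$
For fixed $a$, we have $|\psi_\pm|\le M\sqrt f$ and $\|\nabla\psi_\pm\|\le Mf$. Also $f(w_0+tg)\le Mf(w_0)$ for $|t|\le z+1$. For small $\varepsilon$, both left sides are therefore increasing in $Z$, and coverage means that $Z_-\le Z\le Z_+$, where
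$$
Z_\pm\mp z=\varepsilon\psi_\pm(w_0\pm zg)+O\{\varepsilon^2f(w_0)\}=O\{\varepsilon f(w_0)^{1/2}\}
$$
uniformly in $w_0$. Expanding $\Phi(Z_+)-\Phi(Z_-)$ shows that the coverage probability is at least
$$
1-\alpha+\varepsilon\,\Phi'(z)E(\Psi)-M\varepsilon^2Ef(w_0), \tag{14}
$$
where
$$
\Psi=\int_{-z}^z\big\{Cf-2(g^\top w)^2f^2\big\}\Big|_{w=w_0+tg}\,dt-\frac{zC}{10}\{f(w_0+zg)+f(w_0-zg)\}.
$$

To estimate $E(\Psi)$, put $f_0=f(\sqrt A\,\xi)$ and $\vartheta=1+\|V+tg\|/\sqrt a$. The function $f^{-1/2}$ is 1-Lipschitz and at least $\sqrt a$. So, at $w=w_0+tg$,
$$
\vartheta^{-2}f_0\le f\le\vartheta^2f_0,\qquad |g^\top w|f\le\vartheta^2\big\{\sqrt A\,|g^\top\xi|f_0+(\vartheta-1)\sqrt{Cf_0}\big\}.
$$
The variable $\vartheta$ is independent of $\xi$. As $a\to\infty$, it tends to 1 in every mean, uniformly in $A$ and $|t|\le z$. By rotational symmetry,
$$
E\{A(g^\top\xi)^2f_0^2\}=\frac Cn\,E\{A\|\xi\|^2f_0^2\}\le\frac Cn\,E(f_0).
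$$
By Minkowski's inequality it follows that, uniformly in $A$ as $a\to\infty$,
$$
Ef(w_0)=\{1+o(1)\}E(f_0),\qquad E(\Psi)\ge2zC\Big\{1-\frac2n-\frac1{10}-o(1)\Big\}E(f_0).
$$
Since $n\ge3$, we can fix $a$ so that $E(\Psi)\ge c_0Ef(w_0)$ for all $A$. Then (14) exceeds $1-\alpha$ for all $A$ once $\varepsilon$ is small enough.

*Part 2.* Since $h<1$, we have $n\in\{1,2\}$. An equivariant interval has center $y_1-\sqrt{D_1}\,\delta(w)$ and radius $\sqrt{D_1}\,\varrho(w)$, and by assumption $\varrho\le z$.

Consider $A\ge A_0=2D_*$. The covariance matrix $\Sigma_A$ of $w$ has eigenvalues in $[A,2A]$. Given $w$, we have $Z\sim N(\mu_A,s_A^2)$, where $\mu_A=g^\top\Sigma_A^{-1}w$ and $s_A^2=1-g^\top\Sigma_A^{-1}g\in[1/2,1]$. Define
$$
H_A(x)=\Phi\Big(\frac{x+z}{s_A}\Big)-\Phi\Big(\frac{x-z}{s_A}\Big),\qquad \bar\delta=\min(|\delta|,1).
$$
The function $H_A$ is even and strictly decreasing in $|x|$, with $H_A''(0)<0$. Its first two derivatives are bounded. Uniformly over $s_A^2\in[1/2,1]$, therefore,
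$$
H_A(\delta-\mu_A)-H_A(\mu_A)\le H_A(\delta)-H_A(0)+M|\mu_A|\bar\delta\le-c_0\bar\delta^2+M|\mu_A|\bar\delta .
$$
The coverage probability is at most $E_AH_A(\delta-\mu_A)$, and $E_AH_A(\mu_A)=1-\alpha$. Hence
$$
E_A(\bar\delta^2)\le M\,E_A(|\mu_A|\bar\delta). \tag{15}
$$
By the Cauchy–Schwarz inequality, $E_A(\bar\delta^2)\le M E_A(\mu_A^2)\le M/A$.

For $0<\varepsilon<1$, let $\pi_\varepsilon(dA)=\varepsilon A^{n/2-1-\varepsilon}\,dA$ on $[A_0,\infty)$. Let $\varphi_A$ be the density of $w$, and put
$$
N_0(w)=\int\varphi_A(w)\,\pi_\varepsilon(dA),\qquad N_1(w)=\int\frac{\|w\|}{A}\,\varphi_A(w)\,\pi_\varepsilon(dA).
$$
Since $c_0e^{-\|w\|^2/(2A)}\le A^{n/2}\varphi_A(w)\le Me^{-\|w\|^2/(4A)}$, we have
$$
N_0\ge c_0(1+\|w\|^2)^{-\varepsilon},\qquad N_1\le M\varepsilon(1+\|w\|^2)^{-1/2-\varepsilon}.
$$
Because $n\le2$, the integral $\int N_0\bar\delta^2\,dw\le M\int A^{-1}\pi_\varepsilon(dA)$ is finite. Integrating (15) against $\pi_\varepsilon$ gives $\int N_0\bar\delta^2\,dw\le M\int N_1\bar\delta\,dw$. The Cauchy–Schwarz inequality now gives
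$$
\int N_0\bar\delta^2\,dw\le M\int\frac{N_1^2}{N_0}\,dw\le M\varepsilon^2\int_{\mathbb R^n}(1+\|w\|^2)^{-1-\varepsilon}\,dw\le M\varepsilon .
$$
Letting $\varepsilon\to0$ shows that $\delta=0$ almost everywhere. The coverage probability is then $\Pr\{|Z|\le\varrho(w)\}$. For $A\ge A_0$, this is less than $1-\alpha$ unless $\varrho=z$ almost everywhere. ∎

## Appendix B: Results for $\sigma^2$ unknown

### The coverage probability of $\tilde J$

**Theorem 4.** *Suppose that $\nu>\tilde\lambda$. Then $\Pr(\theta_1\in\tilde J)>1-\alpha$ for all $\beta$, all $A\ge0$ and all $\sigma^2>0$.*

*Proof.* Put $V=kS^2/\sigma^2$, $q=Q(A)/(kS^2)$, $\eta=\tilde z^2/k$ and $N=\nu+k+1$. Condition on $U$, which is independent of $(q,V)$. Let $\kappa(t)$ be the right side of (5), so that $\tilde A=t(q)$ in the notation of Lemma 2.

By (6), the conditional probability of noncoverage given $(W,S)$ is $2\Phi\{-(\eta V/\rho)^{1/2}\}$, where $\rho=\rho(\tilde A)$. With $\rho$ replaced by 1, this has expectation $\alpha$. The difference between the two expressions is a positive constant times
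$$
V^{1/2}\int_1^\rho w^{-3/2}e^{-\eta V/(2w)}\,dw .
$$
The density of $(q,V)$ is proportional to $q^{\nu/2-1}V^{(\nu+k)/2-1}e^{-V(1+q)/2}$. Integrating out $V$ shows that $\Pr(\theta_1\notin\tilde J\mid U)-\alpha$ is a positive constant times
$$
\int_0^\infty q^{\nu/2-1}(\rho-1)G_q(\rho)\,dq. \tag{16}
$$
Here $G_q$ is the function $G$ of Lemma 1 for $p_0(\xi)=(1+q+\eta\xi)^{-N/2}$. That lemma applies with $\zeta=N\eta$, for which $\lambda(\zeta)=\tilde\lambda$.

Define $P$ as in Lemma 2, with $G=G_q$. The integrand of (16) is then $q^{\nu/2-1}(\kappa-q)P$. For fixed $x$, we have $\partial\log G_q(x)/\partial q\ge-N/\{2(1+q)\}$. By the chain rule and Lemma 2,
$$
\frac{qP'}{P}>-\frac{\tilde\Lambda}{2}-\frac{Nq}{2(1+q)},
$$
where $\tilde\Lambda=\tilde\Lambda(t(q))$.

Let $\Omega(q)=2(1+q)/(k-1+\tilde\Lambda)$. Since $\tilde\Lambda$ decreases in $q$, we have $q\Omega'/\Omega\ge q/(1+q)$. Therefore
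$$
q\,\frac{d}{dq}\log\big(q^{\nu/2}\Omega P\big)>\frac{\nu-\tilde\Lambda}{2}-\frac{(N-2)q}{2(1+q)}=\frac{\nu-\tilde\Lambda-(k-1+\tilde\Lambda)q}{2(1+q)}=\frac{\kappa-q}{\Omega}.
$$
So the integrand of (16) is strictly less than the derivative of $q^{\nu/2}\Omega P$.

Finally, $\rho\ge v/u\ge t_*/(t_*+C)$, so $G_q(\rho)$ is at most a constant times $(1+q)^{-N/2}$. As in the proof of Theorem 1, $1/(uv\tau)$ is bounded. Hence $q^{\nu/2}\Omega P$ is at most a constant times $q^{\nu/2-1}(1+q)^{1-N/2}$, which tends to 0 as $q\to0$ and as $q\to\infty$. Thus (16) is negative. ∎
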